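# Average ground-state energy of a one-dimensional supersymmetric Hamiltonian with correlated Gaussian disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lowest Dirichlet eigenvalue $E_0$ of a supersymmetric Hamiltonian on an interval of length $L$. The potential is Gaussian, and its integral has variance growing as $x^{1+\lambda}$. Monthus, Oshanin, Comtet and Burlatsky predicted that $\langle E_0\rangle$ decays as $\exp(-L^z)$ with $z=(1+\lambda)/(3+\lambda)$. We obtain lower and upper bounds on the logarithm of every positive moment of $E_0$ that match, constant included, for all $-1<\lambda<1$. The prediction holds for $\lambda\le0$ and fails for every $\lambda>0$. There the exponent is $z=(1-\lambda^2)/(3-\lambda)$, with a logarithmic correction and an explicit amplitude. For white noise we also prove an asymptotic formula that includes the prefactor.

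## 1. Introduction

The operator

$$\hat H=-\frac{d^2}{dx^2}+\phi^2(x)+\phi'(x)\tag{1}$$

is the Hamiltonian of supersymmetric quantum mechanics. With random $\phi$ it also describes Dirac fermions of random mass and diffusion in a random force field [1]. On $[0,L]$ with Dirichlet conditions, its lowest eigenvalue $E_0$ is the slowest decay rate of that diffusion. The disorder average $\langle E_0\rangle$ is controlled by rare samples.

Monthus, Oshanin, Comtet and Burlatsky [2] studied this average, starting from an approximate formula for $E_0$. For white noise they found two bounds of the form $\exp(-cL^{1/3})$, with different constants $c$. When $W(x)=\int_0^x\phi$ has variance of order $x^{1+\lambda}$, they predicted a decay $\exp(-L^z)$ with

$$z=\frac{1+\lambda}{3+\lambda}=\frac{H}{1+H},\qquad H=\frac{1+\lambda}{2},\tag{2}$$

produced by samples in which $W$ stays in a narrow strip.

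For white noise, Texier [3] later derived the distribution of $E_0$ in a low-energy approximation; see also [4], and [5] for the gap of the random Ising chain. For fractional Brownian $W$, Dean et al. [6] obtained the exponent (2) for a related quantity, the diffusion coefficient in a periodically repeated potential. We know of no determination of $\langle E_0\rangle$ itself for $\lambda\neq0$.

Here we treat all $H\in(0,1)$. Let $W$ be a centred Gaussian process with stationary increments, $W(0)=0$, and

$$\operatorname{Var}\int f\,dW=\int|\hat f(p)|^2S(p)\,\frac{dp}{2\pi}.$$

We call $S$ its spectral density. Standard fractional Brownian motion $X^0$ has $S^0(p)=\Gamma(2H+1)\sin(\pi H)|p|^{1-2H}$. We assume only that

$$S(p)\sim\sigma S^0(p)\quad(p\to0),\qquad S(p)\le C\,[1+S^0(p)]\quad\text{for all }p,\tag{3}$$

where $\sim$ means that the ratio tends to one. Then $W$ is continuous and $\langle W(x)^2\rangle\sim\sigma x^{2H}$. We prove the following for every $q>0$, as $L\to\infty$.

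**(i) Positive correlations, $H>1/2$.**

$$-\ln\langle E_0^q\rangle\sim\Big[A_H\,(q^2\sigma L^{2H})^{1-H}\ln L\Big]^{1/(2-H)},\tag{4}$$

where

$$A_H=\frac{(2H-1)H^{1+H}(4-2H)^{1-H}}{\mathcal E_H^{\,H}},\qquad \mathcal E_H=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)}.$$

The exponent is therefore

$$z=\frac{2H(1-H)}{2-H}=\frac{1-\lambda^2}{3-\lambda},\tag{5}$$

which is strictly smaller than (2).

**(ii) Short-range or negative correlations, $H\le1/2$.**

$$-\ln\langle E_0^q\rangle\sim(1+H)\Big[2q\sqrt\sigma\,(\kappa_HL/H)^H\Big]^{1/(1+H)}.\tag{6}$$

The constant $\kappa_H\in(0,\infty)$, defined in (26), depends only on $H$, and $\kappa_{1/2}=\pi^2/8$.

**(iii) White noise, $S\equiv\sigma$.** With $\gamma$ denoting Euler's constant,

$$\langle E_0^q\rangle\sim16q\,(2\sigma e^{-\gamma})^{2q}\Big(\frac{\sigma L}{6\pi}\Big)^{1/2}\exp\Big[-\frac32(\pi^2q^2\sigma L)^{1/3}\Big].\tag{7}$$

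Our main result is (i). Its mechanism is a form of entropic repulsion, known for the free field [7] and established for a broad class of stationary Gaussian fields by Feldheim, Feldheim and Muirhead [8]. We borrow from these works the balance between a large-scale shift and local fluctuations. Their theorems concern a fixed field above a fixed level. Here increments of all lengths are constrained, the relevant length and level vary with $L$, and the constraint reverses direction at a free point.

Formula (7) can be obtained formally by inserting the low-energy density of states into the approximate distribution of [3,4]. Our contribution there is the control of errors in the far tail that dominates the average.

Section 2 reduces the problem to the largest barrier of $W$. Section 3 proves (i) by a lower bound (subsection A) and an upper bound (subsection B). Section 4 and the Appendix prove (ii), and Section 5 proves (iii). Section 6 summarizes the results.

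## 2. The ground-state energy and the largest barrier in a finite sample

### A. Deterministic potentials

Writing the wave function as $fe^{W}$ in the quadratic form of (1) gives

$$E_0=\inf_{f(0)=f(L)=0}\frac{\int_0^Lf'^2e^{2W}dx}{\int_0^Lf^2e^{2W}dx}.\tag{8}$$

This defines $E_0$ for every continuous $W$. For an interval $I$, define the largest rise, the largest fall and the largest barrier of $W$ in $I$:

$$U_I=\max_{x\le y}[W(y)-W(x)],\qquad D_I=\max_{x\le y}[W(x)-W(y)],$$

$$B_I=\max_{a\le b\le c}\min\{W(b)-W(a),\,W(b)-W(c)\}.$$

We write $B_L$ and $D_L$ when $I=[0,L]$. Let $\theta$ minimize $W$ on $[0,L]$. Taking $c=\theta$ or $a=\theta$ gives the first two of the inequalities

$$U_{[0,\theta]}\le B_L,\qquad D_{[\theta,L]}\le B_L,\qquad B_L\le D_L,\tag{9}$$

and the third is immediate.

Let $\omega$ be the maximum of $|W(x)-W(y)|$ over $x,y\in[0,L]$ with $|x-y|\le1$. For $L\ge2$ we have

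$$2L^{-2}e^{-2B_L}\le E_0\le3e^{8\omega-2B_L}.\tag{10}$$

Arrhenius estimates of this kind are classical [9], and we include the short proof. For $x\le\theta$, the Schwarz inequality and (9) give

$$f(x)^2e^{2W(x)}\le\int_0^xe^{2W(x)-2W(y)}dy\int_0^\theta f'^2e^{2W}\le x\,e^{2B_L}\int_0^\theta f'^2e^{2W}.$$

Integrating, and adding the mirror estimate on $[\theta,L]$, proves the lower bound.

If $B_L>2\omega$, the points $a,b,c$ realizing $B_L$ are more than 2 apart. Take $f=1$ on $[a+1,c-1]$, $f=0$ outside $[a,c]$, and $f$ linear in between. The numerator in (8) is at most $2e^{2W(b)-2B_L+2\omega}$ and the denominator is at least $2e^{2W(b)-2\omega}$. If $B_L\le2\omega$, a tent function on $[0,2]$ gives $E_0\le3e^{4\omega}$. The upper bound follows in both cases.

The bounds in [2] involve the span $\max W-\min W$ instead of $B_L$. A tilted sample has a large span but may have no barrier. For $W(x)=vx$, for instance, $E_0=v^2+\pi^2/L^2$, whereas the approximate formula, Eq. (16) of [2], is exponentially small in $L$. This difference is the origin of (5).

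### B. Random potentials

We use the following standard facts about centred Gaussian families [10,11].

* *Borell's inequality.* If the supremum $M$ is finite and all variances are at most $s^2$, then $P(M>\langle M\rangle+x)\le e^{-x^2/2s^2}$ for $x>0$.
* *Sudakov–Fernique inequality.* Increasing the variances of all increments increases the mean supremum.
* *Slepian's inequality.* If two jointly Gaussian families $\mathcal X,\mathcal Y$ have nonpositive cross-covariances, then $P(\sup\mathcal X\le a,\ \sup\mathcal Y\le b)\le P(\sup\mathcal X\le a)\,P(\sup\mathcal Y\le b)$.
* *Anderson's inequality.* Increasing the spectral density cannot increase the probability of a symmetric convex event.
* *Royen's correlation inequality.* The probability of an intersection of symmetric convex events is at least the product of their probabilities.

Covering $[0,L]$ by the intervals $[j,j+2]$, Borell's inequality gives $\langle e^{r\omega}\rangle\le C_rL$ for every $r>0$. By (10) and Hölder's inequality, for every $r>1$,

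$$(2/L^2)^q\langle e^{-2qB_L}\rangle\le\langle E_0^q\rangle\le C_{q,r}\,L\,\langle e^{-2qB_L}\rangle^{1/r}.\tag{11}$$

Suppose now that $\beta>0$, that $J=J(L)$ grows at least as a positive power of $L$, and that

$$-\ln P(B_L\le h)\sim Jh^{-\beta}\tag{12}$$

whenever $h$ is a fixed multiple of $J^{1/(1+\beta)}$. Then

$$-\ln\langle E_0^q\rangle\sim\min_{h>0}\,[2qh+Jh^{-\beta}]=2q\Big(1+\frac1\beta\Big)\Big(\frac{\beta J}{2q}\Big)^{1/(1+\beta)}.\tag{13}$$

To see this, combine (11) with

$$e^{-2qh}P(B_L\le h)\le\langle e^{-2qB_L}\rangle\le\sum_{i=0}^{n-1}e^{-2qi\Delta}P\big(B_L\le(i+1)\Delta\big)+e^{-2qn\Delta}.$$

On the left take the minimizing $h$. On the right take $\Delta=\varepsilon J^{1/(1+\beta)}$ and $n$ fixed and large. Finally let $\varepsilon\to0$ and $r\to1$.

To establish (12), we rescale:

$$\ell=(h^2/\sigma)^{1/(2H)},\qquad T=L/\ell,\qquad X(x)=W(\ell x)/h.\tag{14}$$

The event in (12) becomes $B_T(X)\le1$, and the spectral density of $X$ obeys

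$$\frac{S_X(p)}{S^0(p)}=\frac{S(p/\ell)}{\sigma S^0(p/\ell)}.\tag{15}$$

We only need $h=L^{z+o(1)}$ with $0<z<H$. Thus $T\to\infty$, and $\ell$ exceeds a positive power of $T$. In Sections 3 and 4 the symbols $U,D,B$ refer to $X$.

## 3. Lower and upper bounds for positive correlations

Let $H>1/2$. Confining $X$ to a strip costs an amount of order $T$ in $-\ln P$, while giving it a slope $v$ costs only an amount of order $v^2T^{2-2H}$. We show that a logarithmically large slope suffices and is optimal. Define

$$u=\sqrt{2(2H-1)\ln T},\qquad v^H=H^H(1-H)^{1-H}u,\qquad t=\frac{H}{(1-H)v}.$$

Here $t$ is the most likely length of a unit fall against the slope $v$, familiar from fractional Brownian queues [12]. Direct calculation gives

$$\max_{r>0}\frac{r^H}{1+vr}=\frac{t^H}{1+vt}=\frac1u,\qquad t^{-H}=(1-H)u,\qquad vt^{1-H}=Hu.\tag{16}$$

We shall prove that

$$-\ln P(B_T\le1)\sim-\ln P(D_T\le1)\sim\frac{v^2T^{2-2H}}{2\mathcal E_H}.\tag{17}$$

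Put $Kf(x)=H(2H-1)\int|x-y|^{2H-2}f(y)\,dy$ and $Q(f)=\int fKf$, so that $Q(f)=\operatorname{Var}\int f\,dX^0$. By (3), for each $\varepsilon>0$ we have $|S-\sigma S^0|\le\varepsilon\sigma S^0+C_\varepsilon$. Rescaling multiplies the constant term by $\ell^{1-2H}/\sigma$. Letting $\varepsilon\to0$ slowly, we obtain, for some $c>0$ and uniformly in $p$ and $f$,

$$|S_X-S^0|\le o(1)S^0+T^{-c},\qquad\Big|\operatorname{Var}\int f\,dX-Q(f)\Big|\le o(1)Q(f)+T^{-c}\int f^2.\tag{18}$$

We also use a classical identity [13]. The probability density $\mu(x)\propto[x(1-x)]^{1/2-H}$ on $(0,1)$ satisfies

$$K\mu=\mathcal E_H\ \text{ on }[0,1],\qquad Q(\mu)=\mathcal E_H.\tag{19}$$

### A. A lower bound

We first control the local fluctuations. Fix $\varepsilon>0$, put $v'=(1+\varepsilon)v$, and define

$$M_j=\sup_{jt\le x\le(j+1)t,\ y\ge x}\frac{|X(y)-X(x)|}{1+v'(y-x)}.$$

By (16) and (18), the Gaussian variables in this supremum have variance at most $(1+o(1))(1+\varepsilon)^{-2H}u^{-2}$.

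The increments of $X$ over a length $r$ have variance at most $2r^{2H}+T^{-c}r$. The Sudakov–Fernique inequality therefore gives $\langle\sup_{[0,r]}|X|\rangle\le Cr^H$ for $r\ge t$. Split the supremum $M_0$ into the ranges $y-x\le t$ and $2^nt\le y-x\le2^{n+1}t$ with $n\ge0$. Since $vt\ge1$,

$$\langle M_0\rangle\le Ct^H\Big(1+\sum_{n\ge0}2^{n(H-1)}\Big)\longrightarrow0.$$

Borell's inequality now yields

$$P(M_0>1)\le T^{-(2H-1)(1+\varepsilon)^{2H}+o(1)}.$$

Let $\mathcal A$ be the set of paths with $M_j\le1$ for all $0\le j\le T/t$. These conditions are symmetric and convex, so the correlation inequality gives

$$P(\mathcal A)\ge P(M_0\le1)^{T/t+1}=\exp[-o(T^{2-2H})].\tag{20}$$

Next we tilt the sample. Stretch $\mu$ to a probability density on $[-\varepsilon,1+\varepsilon]$, and convolve it with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. Call the result $\nu$, and put $\mathcal E'=(1+2\varepsilon)^{2H-2}\mathcal E_H$. By (19), $K\nu=\mathcal E'$ on $[0,1]$. Also $Q(\nu)\le\mathcal E'$, because the convolution cannot increase the modulus of the Fourier transform.

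Set $Z=T^{-1}\int\nu(x/T)\,dX(x)$ and $G(x)=\langle X(x)Z\rangle$. By (18), uniformly for $x\in[0,T]$,

$$\operatorname{Var}Z\le(1+o(1))\mathcal E'T^{2H-2},\qquad G'(x)=\int e^{-ipx}\hat\nu(Tp)S_X(p)\frac{dp}{2\pi}\sim\mathcal E'T^{2H-2}.$$

Take $b=(1+2\varepsilon)vT^{2-2H}/\mathcal E'$, so that $bG'\ge v'$ on $[0,T]$ for large $T$. If $X-bG\in\mathcal A$, then for $0\le x\le y\le T$,

$$X(x)-X(y)\le1+v'(y-x)-b[G(y)-G(x)]\le1.$$

The Cameron–Martin formula and the symmetry of $\mathcal A$ under $X\to-X$ give

$$P(D_T\le1)\ge e^{-b^2\operatorname{Var}Z/2}\,\langle\cosh(bZ)\,\mathbf 1_{\mathcal A}\rangle\ge e^{-b^2\operatorname{Var}Z/2}P(\mathcal A).$$

Using (20) and letting $\varepsilon\to0$, we conclude that

$$P(B_T\le1)\ge P(D_T\le1)\ge\exp\Big[-(1+o(1))\frac{v^2T^{2-2H}}{2\mathcal E_H}\Big].\tag{21}$$

### B. An upper bound

We keep only the constraints on well-separated increments of length $t$. The correlation of unit increments of $X^0$ at distance $n\ge1$ is

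$$\rho(n)=H(2H-1)\int_0^1\!\!\int_0^1(n+x-y)^{2H-2}dx\,dy,$$

and $\rho(0)=1$. On $[1,\infty)$ the function $\rho$ is positive and convex, and it decreases to zero. Fix an integer $d\ge2$ with $3\rho(d)<H$. Put $N=\lfloor T/(td)\rfloor$ and

$$\xi_j=t^{-H}\big[X(jtd+t)-X(jtd)\big],\qquad0\le j<N.$$

Since $T^{-c}t^{1-2H}\to0$, Eq. (18) gives, uniformly in real $b_j$,

$$\operatorname{Var}\sum_jb_j\xi_j=(1+o(1))\sum_{i,j}b_ib_j\,\rho(d|i-j|)+o(1)\sum_jb_j^2.\tag{22}$$

The sequence $2\rho(d),\rho(d),\rho(2d),\dots$ is convex and decreases to zero. It is thus a nonnegative combination of the triangular sequences $(n-|j|)_+$, and so is positive semidefinite. The double sum in (22) is therefore at least $[1-2\rho(d)]\sum b_j^2$. For large $T$ we may consequently write

$$\xi_j=sg_j+\eta_j,\qquad s^2=1-3\rho(d),$$

where the $g_j$ are independent standard normal variables and $\eta$ is an independent centred Gaussian vector.

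Suppose that $B_T\le1$. By (9), increments to the left of $\theta$ satisfy $\xi_j\le t^{-H}$, and those to the right satisfy $\xi_j\ge-t^{-H}$. An increment straddling $\theta$ trivially satisfies at least one of these. Hence, for some $n\in\{0,\dots,N\}$, the event

$$\mathcal C_n=\{\alpha_j\xi_j\ge-t^{-H}\text{ for all }j\}$$

occurs, where $\alpha_j=-1$ for $j<n$ and $\alpha_j=1$ for $j\ge n$.

Truncating $\mu$ at a large height and normalizing gives a bounded probability density $w$ on $[0,1]$ with $Q(w)\le(1+\varepsilon)\mathcal E_H$. Set

$$w_j=\int_{j/N}^{(j+1)/N}w(x)\,dx\le\frac CN,\qquad Y=\sum_jw_j\alpha_j\eta_j.$$

Let $\Phi$ be the standard normal distribution function. The function $\psi=-\ln\Phi$ is positive, decreasing and convex. Independence of the $g_j$ and Jensen's inequality give

$$-\ln P(\mathcal C_n\mid\eta)=\sum_j\psi\Big(\frac{\alpha_j\eta_j+t^{-H}}s\Big)\ge\frac NC\,\psi\Big(\frac{Y+t^{-H}}s\Big).\tag{23}$$

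All the constraints have now been reduced to the single Gaussian variable $Y$. We compare it with the threshold $a=s^2u-t^{-H}$, which by (16) equals $[1-3\rho(d)/H]\,vt^{1-H}$.

If $Y\le a$, the right side of (23) is at least

$$\frac NC\,[1-\Phi(su)]=T^{1-s^2(2H-1)+o(1)}.$$

This power of $T$ exceeds $2-2H$, because $s<1$. The contribution of $Y\le a$ is therefore negligible compared with (21).

It remains to bound $P(Y>a)$. We have $\operatorname{Var}Y\le\operatorname{Var}\sum w_j\alpha_j\xi_j$. Since $\rho\ge0$, removing the signs $\alpha_j$ can only increase the double sum in (22). Thus, uniformly in $n$,

$$\operatorname{Var}Y\le(1+o(1))\sum_{i,j}w_iw_j\,\rho(d|i-j|)\sim Q(w)\,(T/t)^{2H-2}.$$

The last step is dominated convergence. For $i=\lfloor Nx\rfloor$ and $j=\lfloor Ny\rfloor$, the quantity $(Nd)^{2-2H}\rho(d|i-j|)$ tends to $H(2H-1)|x-y|^{2H-2}$ and is bounded by a constant times this limit. Hence

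$$P(Y>a)\le\exp\Big[-(1+o(1))\frac{[1-3\rho(d)/H]^2}{1+\varepsilon}\,\frac{v^2T^{2-2H}}{2\mathcal E_H}\Big].\tag{24}$$

Summing over the $N+1$ values of $n$ changes the logarithm by $O(\ln T)$. Letting $d\to\infty$ and $\varepsilon\to0$ gives an upper bound that matches (21). This proves (17).

### C. The moments

With $z$ as in (5) and $h=L^{z+o(1)}$, we have $T=\sigma^{1/(2H)}Lh^{-1/H}$ and $\ln T\sim\frac H{2-H}\ln L$. Equation (17) then takes the form (12), with

$$\beta=\frac{2(1-H)}H,\qquad J^H=\frac{2(2H-1)H^{2H+1}(1-H)^{2-2H}}{(2-H)(2\mathcal E_H)^H}\,(\sigma L^{2H})^{1-H}\ln L.$$

As required, $J^{1/(1+\beta)}=L^{z+o(1)}$. Equation (13) gives

$$-\ln\langle E_0^q\rangle\sim q\,\frac{2-H}{1-H}\Big[\frac{(1-H)J}{qH}\Big]^{H/(2-H)},$$

which simplifies to (4).

## 4. Short-range and negative correlations

Let $H\le1/2$. We show that

$$-\ln P(B_T\le1)\sim\kappa_HT.\tag{25}$$

This is (12) with $\beta=1/H$ and $J=\kappa_H\sigma^{1/(2H)}L$, so (13) then gives (6). In this section $X=X^0$. The Appendix extends (25) to every spectral density obeying (3).

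### A. A lower bound

Increments over non-overlapping intervals $I,I'$ have covariance $H(2H-1)\int_I\int_{I'}|x-y|^{2H-2}\le0$. Put $P_D(T)=P(D_T\le1)$. Slepian's inequality gives $P_D(T+T')\le P_D(T)P_D(T')$. By Fekete's lemma the limit

$$\kappa_H=\lim_{T\to\infty}\frac{-\ln P_D(T)}T=\sup_{T>0}\frac{-\ln P_D(T)}T\tag{26}$$

exists, and it is positive because $P_D(1)<1$. It is finite by the small-ball estimate [14]

$$P\Big(\sup_{[0,T]}|X^0|\le\tfrac12\Big)\ge e^{-CT},\qquad T\ge1.\tag{27}$$

For $H=1/2$, Lévy's theorem identifies $D_T$ in law with $\sup_{[0,T]}|X^0|$, so $\kappa_{1/2}=\pi^2/8$. Since $B_T\le D_T$, we have $P(B_T\le1)\ge e^{-(\kappa_H+o(1))T}$.

### B. An upper bound

We must show that a turning point $\theta$ inside the sample brings no gain. Fix $r,\eta>0$ and an integer $n\ge2$. Divide $[0,T]$ into $n$ equal parts and remove one that contains $\theta$. Two intervals $I_-$ and $I_+$ remain, at distance $T/n$, with $U_{I_-}\le1$ and $D_{I_+}\le1$.

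Fix one of the $n$ possible pairs $I_\pm$. Let $\mathcal X$ be the family of rises over lengths at most $r$ in $I_-$, and $\mathcal Y$ the family of such falls in $I_+$. Their cross-covariances are at most

$$\delta^2=H(1-2H)\,r^2(T/n)^{2H-2}.$$

We decouple them at the price of a small change of level, an instance of the sprinkling method [15]. If $g$ is an independent standard normal variable, Slepian's inequality applies to $\mathcal X+\delta g$ and $\mathcal Y-\delta g$ at level $1+\eta$. With $\epsilon=P(\delta g>\eta)$, it gives

$$(1-2\epsilon)\,P(\sup\mathcal X\le1,\ \sup\mathcal Y\le1)\le\big[P(\sup\mathcal X\le1+2\eta)+\epsilon\big]\big[P(\sup\mathcal Y\le1+2\eta)+\epsilon\big].$$

The error $\epsilon$ vanishes for $H=1/2$, and for $H<1/2$ it is at most $e^{-cT^{2-2H}}$. In either case it is smaller than any exponential in $T$.

Now cut $I_\pm$ into blocks of length $r$. Slepian's inequality, symmetry and scaling yield

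$$P(B_T\le1)\le\frac n{1-2\epsilon}\Big[P_D\big(r(1+2\eta)^{-1/H}\big)^{(1-1/n)T/r-2}+3\epsilon\Big].$$

Letting first $T\to\infty$, and then $r,n\to\infty$ and $\eta\to0$, proves (25).

## 5. The prefactor for white noise

### A. The position of the first node

Let $W$ be a Brownian motion of variance $\sigma x$. Following the approach of [3], we consider the nodes of the solution at energy $k^2$. The eigenvalue equation of (8) is

$$f'=ke^{-2W}g,\qquad g'=-ke^{2W}f,\qquad f(0)=0,\quad g(0)=1.$$

Let $\tau_1$ be the first zero of $g$, and $\tau_1+\tau_2$ the first positive zero of $f$. The equations are invariant under $(f,g,W)\to(-g,f,-W)$, and a constant shift of $W$ only rescales $f$ and $g$. By the strong Markov property, $\tau_1$ and $\tau_2$ are independent and identically distributed. Sturm's oscillation theorem gives

$$P(E_0>k^2)=P(\tau_1+\tau_2>L).\tag{28}$$

On $(0,\tau_1)$ the variable $\zeta=W+\frac12\ln(f/g)$ runs from $-\infty$ to $+\infty$ and satisfies $d\zeta=dW+k\cosh(2\zeta)\,dx$. Its generator is $\frac\sigma2e^{-V}\partial_\zeta e^V\partial_\zeta$, where

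$$V(\zeta)=e^{2(\zeta-a)}-e^{-2(\zeta+a)},\qquad a=\tfrac12\ln(2\sigma/k).$$

For complex $s$ put $m^2=-2s/\sigma$, and define

$$u(\zeta)=\sum_{n\ge0}(-m^2)^n\int_{x_1<y_1<\dots<x_n<y_n<\zeta}\ \prod_{i=1}^ne^{V(x_i)-V(y_i)}dx_i\,dy_i,\qquad w(\zeta)=m\int_{-\infty}^\zeta e^Vu.\tag{29}$$

Then $u'=-me^{-V}w$ and $w'=me^Vu$. The $n$th integral is at most $I(\zeta)^n/n!$, where $I(\zeta)$ denotes the integral with $n=1$. The standard bound $e^r\int_r^\infty e^{-x}dx/x\le\ln(1+1/r)$ gives

$$I(\zeta)\le\frac12\int_{-\infty}^{\zeta+a}\ln(1+e^{2y})\,dy.\tag{30}$$

Since $V$ is odd, $I(\infty)=2I(0)+(\int_{-\infty}^0e^V)^2$ is finite. Thus $F(s)=u(+\infty)$ is entire. For $s>0$, Itô's formula shows that $e^{-sx}u(\zeta(x))$ is a bounded martingale up to $\tau_1$. Hence $\langle e^{-s\tau_1}\rangle=1/F(s)$, and in particular $\tau_1$ is finite.

Consider the kernel

$$\mathcal G(x,y)=\frac2\sigma\,e^{[V(x)+V(y)]/2}\int_{\max(x,y)}^\infty e^{-V}.$$

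It is positive semidefinite with trace $2I(\infty)/\sigma$. For $x_1<\dots<x_n<x_{n+1}=\infty$, subtracting successive rows gives

$$\det\Big[\int_{\max(x_i,x_j)}^\infty e^{-V}\Big]_{i,j\le n}=\prod_{i=1}^n\int_{x_i}^{x_{i+1}}e^{-V}.$$

So the series for $F$ is the Fredholm series of $\mathcal G$, and

$$F(s)=\det(1+s\mathcal G)=\prod_{n\ge1}(1+s/r_n),\qquad0<r_1\le r_2\le\cdots.\tag{31}$$

Therefore $\tau_1$ is distributed as a sum of independent exponential variables with rates $r_n$.

### B. The low-energy limit

Put $h=2a-\gamma$, so that $k^2=E_*e^{-2h}$ with $E_*=(2\sigma e^{-\gamma})^2$. Let $\epsilon_a=a^{-2}\ln^2a$. We claim that, as $a\to\infty$ and uniformly for complex $m$ with $|m|a$ bounded,

$$F=\cos(mh)+O(\epsilon_a).\tag{32}$$

Split each chain of integration variables in $F$ at the origin, and reflect its positive part. Separating the cases of an even and an odd number of negative variables gives $F=u(0)^2-w(0)^2$.

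Let $\zeta_0=-a+\ln a$. By (30), $I(\zeta_0)=O(\ln^2a)$, so $u=1+O(\epsilon_a)$ on $(-\infty,\zeta_0]$. Moreover,

$$\int_{-\infty}^{\zeta_0}e^V=\frac{1+O(e^{-2a})}2\int_{a^{-2}}^\infty e^{-r}\frac{dr}r=\zeta_0+\frac h2+O(a^{-2}).$$

At $\zeta_0$, the pair $(u,w)$ thus equals $(\cos m(\zeta+h/2),\ \sin m(\zeta+h/2))$ up to $O(\epsilon_a)$. On $[\zeta_0,0]$ we have $|V|\le a^{-2}$, so Gronwall's inequality carries this estimate to $\zeta=0$. This proves (32).

By (31), (32) and Rouché's theorem,

$$r_1=\frac{\pi^2\sigma}{8h^2}[1+O(\epsilon_a)],\qquad\frac{r_2}{r_1}\to9,\qquad\prod_{n\ge2}\Big(1-\frac{xr_1}{r_n}\Big)\to\frac{\cos(\pi\sqrt x/2)}{1-x},$$

the last limit being locally uniform in complex $x$.

Write $r_1(\tau_1+\tau_2)=\Theta+Y$, where $\Theta$ is a sum of two unit exponentials and $Y\ge0$ collects the terms with $n\ge2$. Taking $x=1$ and $x=2$ above shows that $\langle e^Y\rangle\to16/\pi^2$ and that $\langle e^{2Y}\rangle$ stays bounded. Since $P(\Theta>x)=(1+x)e^{-x}$, we have $|e^xP(\Theta>x-y)-xe^y|\le e^{2y}$ for $x,y\ge0$. Averaging over $Y$ in (28) gives

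$$P(E_0>E_*e^{-2h})=e^{-r_1L}\big[r_1L\,\langle e^Y\rangle+O(1)\big].$$

Let $h_*=\frac12(\pi^2\sigma L/q)^{1/3}$. For $h_*/3\le h\le3h_*$ we have $r_1L\to\infty$ and $r_1L\,\epsilon_a\to0$. Hence, uniformly in this range,

$$P(E_0>E_*e^{-2h})\sim\frac{2\sigma L}{h^2}\exp\Big(-\frac{\pi^2\sigma L}{8h^2}\Big).\tag{33}$$

We insert this in the identity

$$\langle E_0^q\rangle=2qE_*^q\int_{-\infty}^\infty e^{-2qh}P(E_0>E_*e^{-2h})\,dh.$$

The function $2qh+\pi^2\sigma L/8h^2$ has its minimum $3qh_*$ at $h_*$, with second derivative $6q/h_*$. By Laplace's method, the range $[h_*/3,3h_*]$ contributes the right side of (7).

The range $h>3h_*$ contributes $O(e^{-6qh_*})$. By the Schwarz inequality, the range $h<h_*/3$ contributes at most $\langle E_0^{2q}\rangle^{1/2}P(E_0>E_*e^{-2h_*/3})^{1/2}$. By (11) and (33), this is at most $e^{-(9/2+o(1))qh_*}$. Both ranges are negligible, which proves (7).

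## 6. Conclusions

We have found the leading behaviour of $\ln\langle E_0^q\rangle$ for all Gaussian potentials obeying (3). It depends on the disorder only through $H$ and $\sigma$.

For $H\le1/2$ the exponent predicted in [2] is correct. For $H>1/2$ the average is much larger than predicted, because tilting a sample is cheaper than confining it. The samples of Section 3A, which attain the full rate, have $W(L)=L^{H(3-2H)/(2-H)+o(1)}$, far above the typical size $L^H$.

The exponent is consequently not monotone in the strength of the correlations. It reaches its maximum $6-4\sqrt2\approx0.343$ at $H=2-\sqrt2$ and returns to the white-noise value $1/3$ at $H=2/3$. It vanishes as $H\to1$, where (2) would give $1/2$.

Equations (17) and (26) also give the small-deviation asymptotics of the largest fall, or maximal drawdown, of fractional Brownian motion. We have not evaluated $\kappa_H$ for $H<1/2$, nor the prefactors for correlated disorder.

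## Appendix

We extend (25) from $X^0$ to the process $X$ of (14), for $H\le1/2$. The tools are spectral splitting and smoothing, as in [8]. By (3) and (15), $S_X\le CS^0$. For each $\varepsilon\in(0,1)$ there is also $c_\varepsilon>0$ such that $S_X/S^0$ and its reciprocal lie in $[1-\varepsilon,1+\varepsilon]$ for $|p|\le c_\varepsilon\ell$.

Let $T'$ be $T$ or $T+2$, and write $\operatorname{osc}$ for the maximum minus the minimum on $[0,T']$. Adding a function $Y$ changes any barrier by at most $\operatorname{osc}Y$.

Let $\chi$ be a smooth log-concave probability density supported in $[-1,1]$. For every continuous $f$,

$$B_{[1,T'-1]}(\chi*f)\le B_{T'}(f).\tag{A1}$$

To see this, let $\theta$ minimize $f$ on $[0,T']$. Put $f_0(x)=\min_{[0,x]}f$ for $x\le\theta$ and $f_0(x)=\min_{[x,T']}f$ for $x\ge\theta$. By (9), $0\le f-f_0\le B_{T'}(f)$. The function $\max f_0-f_0$, extended by zero, is unimodal. Convolution with a log-concave density preserves unimodality [16], so $\chi*f_0$ has no barrier on $[1,T'-1]$. This gives (A1).

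Let $(X_1,X_2)$ be $(X,X^0)$ in either order, with spectral densities $S_1,S_2$. Fix $\eta,\Lambda>0$, and take $\chi$ so narrow that $|\hat\chi|^2\ge1-\varepsilon$ for $|p|\le\Lambda$. Put

$$\Sigma=S_2-(1-\varepsilon)^2|\hat\chi|^2S_1,$$

and denote its positive and negative parts by $\Sigma_\pm$. Let $Y_1,Y_2,Y_3$ be Gaussian processes with stationary increments, independent of each other and of $X_1,X_2$. Give them the spectral densities $\Sigma_+\mathbf 1_{|p|\le\Lambda}$, $\Sigma_+\mathbf 1_{|p|>\Lambda}$ and $\Sigma_-$ respectively. Then the increments of

$$X_2+Y_3\qquad\text{and}\qquad(1-\varepsilon)\chi*X_1+Y_1+Y_2\tag{A2}$$

have the same law. We estimate the three corrections for large $T$.

The density of $Y_1$ is at most $8\varepsilon S^0$. By Anderson's inequality, scaling and (27),

$$P(\operatorname{osc}Y_1\le\eta)\ge\exp\big[-C(\sqrt{8\varepsilon}/\eta)^{1/H}T'\big].$$

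The density of $Y_2$ is at most $CS^0\mathbf 1_{|p|>\Lambda}$. This bounding density describes the increments of $\Lambda^{-H}\Xi(\Lambda x)$, where $\Xi$ is a fixed continuous stationary Gaussian process. Anderson's inequality and the correlation inequality give

$$P(\operatorname{osc}Y_2\le\eta)\ge P\Big(\sup_{[0,\Lambda]}|\Xi|\le\tfrac12\eta\Lambda^H\Big)^{T'+1}.$$

The probability on the right tends to one as $\Lambda\to\infty$, by Borell's inequality and a union bound. We can therefore choose $\varepsilon$ and $\Lambda$ so that both oscillations are at most $\eta$ with probability at least $e^{-\eta T}$.

The density of $Y_3$ vanishes for $|p|\le c_\varepsilon\ell$ and is at most $C|\hat\chi|^2S^0$. Since $\hat\chi$ decays faster than any power, the variance of $Y_3'$ decays faster than any power of $T$. So do $\langle\operatorname{osc}Y_3\rangle$ and the variances of the increments of $Y_3$ on $[0,T']$. Borell's inequality gives $P(\operatorname{osc}Y_3>\eta)\le e^{-T^2}$.

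Combining these estimates with (A1) and (A2), we obtain for every $b>0$

$$P\big(B_{T'-2}(X_2)\le b+3\eta\big)\ge e^{-\eta T}P\big(B_{T'}(X_1)\le b\big)-e^{-T^2}.\tag{A3}$$

Apply (A3) with $(X_1,X_2,b,T')=(X,X^0,1,T)$, and then with $(X^0,X,1-3\eta,T+2)$. Section 4 and scaling give $-\ln P(B_T(X^0)\le b)\sim\kappa_Hb^{-1/H}T$. Letting $\eta\to0$ proves (25) for $X$.

## References

1. J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, Ann. Phys. (N.Y.) **201**, 285 (1990).
2. C. Monthus, G. Oshanin, A. Comtet and S. F. Burlatsky, Phys. Rev. E **54**, 231 (1996); arXiv:cond-mat/9512170.
3. C. Texier, J. Phys. A **33**, 6095 (2000); arXiv:cond-mat/0004285.
4. C. Texier and C. Hagendorf, J. Phys. A **43**, 025002 (2010); arXiv:0909.2205.
5. D. S. Fisher and A. P. Young, Phys. Rev. B **58**, 9131 (1998).
6. D. S. Dean, S. Gupta, G. Oshanin, A. Rosso and G. Schehr, J. Phys. A **47**, 372001 (2014); arXiv:1406.2612.
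7. E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Commun. Math. Phys. **170**, 417 (1995).
8. N. Feldheim, O. Feldheim and S. Muirhead, *Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin*, arXiv:2605.20587 (2026).
9. R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. **83**, 333 (1989); A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008).
10. M. A. Lifshits, *Gaussian Random Functions* (Kluwer, 1995).
11. T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).
12. I. Norros, Queueing Systems **16**, 387 (1994).
13. I. Norros, E. Valkeila and J. Virtamo, Bernoulli **5**, 571 (1999).
14. D. Monrad and H. Rootzén, Probab. Theory Relat. Fields **101**, 173 (1995).
15. S. Muirhead, *A sprinkled decoupling inequality for Gaussian processes and applications*, arXiv:2302.06309 (2023).
16. I. A. Ibragimov, Theory Probab. Appl. **1**, 255 (1956).
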